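# Weight Decay for Deep Residual Networks and its Optimality

Claude

*Autonomous unpublished manuscript*

## Abstract

Deep neural networks are known to attain minimax rates over compositional function classes when their size or sparsity is controlled. In practice, however, networks are overparameterized and regularized by weight decay, and the rates known for norm-based estimators on these classes are slower by a power of the sample size. In this paper, we show that weight decay attains the minimax rates for residual networks with an analytic activation such as tanh, GELU or SiLU. The dimension of the residual stream is fixed, while the depth and the hidden width may be arbitrarily large. We establish an oracle inequality whose complexity term is linear in the squared parameter norm and free of the depth and the width. With a single penalty level that does not depend on the unknown function, the estimator is minimax optimal, up to logarithmic factors, over composition structured, Besov and piecewise smooth classes. The only side condition is a superpolynomial cap on the interlayer Jacobians at the training inputs. The cap can be replaced by a superpolynomially small noise between the layers, and the result is false if neither is used.

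## 1 Introduction

Weight decay adds the squared Euclidean norm of the parameter to the training loss. It is the standard explicit regularizer for deep neural networks (DNNs), and it is usually applied to residual networks with far more parameters than observations.

The statistical theory of DNNs mostly concerns different estimators. Bauer and Kohler (2019), Schmidt-Hieber (2020) and Kohler and Langer (2021) showed that DNNs avoid the curse of dimensionality when the regression function is a composition of low-dimensional functions. Their networks have a size or a sparsity level matched to the unknown smoothness. Ohn and Kim (2022) removed the need to know the smoothness by using a clipped $L_1$ penalty, which is a continuous substitute for the number of nonzero parameters.

It has remained open whether weight decay can do the same in a network of unrestricted depth and width. Jacot, Choi and Wen (2025) obtained rates for compositions with a norm-based penalty, but these rates are not minimax and are never faster than $n^{-1/2}$. They raised the possibility that the gap to the sparsity-based rates is fundamental.

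In this paper, we answer the question positively for residual networks with analytic activations. We prove an oracle inequality of the form
$$
\text{risk}\ \lesssim\ \inf_\theta\Big\{\|f_\theta-f^\star\|^2+\frac{\operatorname{polylog}n}{n}\,(1+|\theta|^2)\Big\},
$$
and we show that its right-hand side is of minimax order, up to logarithmic factors, on the classes listed in the abstract.

The proof builds on the key idea of Ohn and Kim (2022). They split the parameters at a threshold, use the clipped penalty to count those above it, and show that those below it are harmless. The entropy of a level set of the penalty is then linear in the level, so one penalty level works for all targets. Weight decay dominates a clipped penalty, but only one with a threshold of constant order, and the neurons below such a threshold cannot be discarded. We show that they can be merged, across both width and depth, into a few analytic maps of polylogarithmic entropy.

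### 1.1 Notation

We write $|\cdot|$ for the Euclidean norm, $\|\cdot\|_{\rm op}$ for the operator norm and $\nabla P$ for the Jacobian of a map $P$. Let $t_+=t\vee0$, $T_F(t)=(-F)\vee(t\wedge F)$ and $\langle h\rangle=(1+|h|^2)^{1/2}$. The norm of $L_2(\mathsf P_X)$ is $\|\cdot\|_2$, the supremum norm on $[0,1]^d$ is $\|\cdot\|_\infty$, and $\mathsf P_n$ denotes the sample average. The positive constants $c,C$ may change from line to line. They never depend on the sample size, the depth or the width, and $a\lesssim b$ means $a\le Cb$.

### 1.2 Deep residual networks

Fix the dimension $D$ of the residual stream, and let $\nu(h)=h/\langle h\rangle$ be root-mean-square normalization, with its constants set to one. A *neuron* is a triple $u=(v,w,b)\in\mathbb R^D\times\mathbb R^D\times\mathbb R$, and it defines the map
$$
\varphi_u(h)=v\,\rho\big(w\cdot\nu(h)+b\big).
$$
A residual network of depth $L$ and width $m$ computes
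$$
h_0=\Phi_0(x),\qquad h_l=\Phi_l(h_{l-1}):=h_{l-1}+\sum_{j=1}^m\varphi_{u_{lj}}(h_{l-1})\quad(1\le l\le L),\qquad f_\theta(x)=\Phi_{L+1}(h_L), \tag{1}
$$
where $\Phi_0:\mathbb R^d\to\mathbb R^D$ and $\Phi_{L+1}:\mathbb R^D\to\mathbb R$ are affine. Each block $\Phi_l$ is thus the usual pre-normalized feedforward block with dense weights. The parameter $\theta$ collects all neurons and the coefficients of the two affine maps, and $\Theta(L,m)$ is the set of all such parameters. We call the squared norm of a group of parameters its *cost*.

**Definition 1.** An activation $\rho:\mathbb R\to\mathbb R$ is *admissible* if it is not affine, $\rho(0)=0$, and for some $r_0>0$ it extends holomorphically to a neighborhood of the strip $|\operatorname{Im}z|\le r_0$, with $|\rho''(z)|\le Ce^{-r_0|\operatorname{Re}z|}$ on the strip.

Examples are tanh, GELU, SiLU, and the sigmoid and softplus functions shifted to vanish at zero. Throughout, $\rho$ is admissible.

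### 1.3 Norm-based estimators and their limitations

For shallow ReLU networks of unrestricted width, Yang and Zhou (2024) proved that weight decay is nearly minimax optimal on Hölder classes of smoothness $\alpha<(d+3)/2$, with a penalty level depending on $\alpha$. Zhang and Wang (2023) obtained nearly optimal rates on Besov classes with $\alpha>d/p+1$. They use a sum of many narrow deep networks, a fixed design and a tuned penalty level. Zhang et al. (2024) extended this approach to convolutional residual networks on manifolds. Their entropy bound deletes the blocks of small norm, and it gives a nearly optimal exponent when each block itself has depth of order $\log n$. None of these results covers composition structured classes.

For compositions of $\alpha_j$-smooth functions of $d_j$ variables, Jacot, Choi and Wen (2025) proved the rate $n^{-2/(2+\tilde\kappa)}$ with $\tilde\kappa=2\vee\max_j(d_j+3)/\alpha_j$. Their penalty involves the Lipschitz constants of the layers. In the same setting, sparse networks achieve $\max_jd_j/\alpha_j$ in place of $\tilde\kappa$. Huang et al. (2026) obtained dimension-reduced rates under a Frobenius norm constraint. Jacot (2025) related a weighted $L_1$ complexity of residual networks to circuit size within a power of two, and Musat (2026) related the norm to description length for weights of constant precision. To our knowledge, the minimax exponent for compositions has not been obtained with weight decay, even with a tuned penalty level.

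Several of our tools come from earlier work. The entropy of analytic functions goes back to Kolmogorov and Tikhomirov (1961). Smoothness of the activation is used for width-independent bounds by Kohler (2025) and by Wang, Wang and Ziyin (2026). Interlayer Jacobians on the training data, and the use of perturbed forward passes to combine covers of the layers, are due to Wei and Ma (2019, 2020). Composing covers in total variation by means of noise is due to Fathollah Pour and Ashtiani (2022).

### 1.4 Outline

Section 2 defines the estimator and relates it to the clipped penalty. Section 3 states the oracle inequalities and the rates, and Section 4 concludes. The statistical proofs are in Appendix A and the approximation results are in Appendix B.

## 2 Learning deep residual networks with weight decay

For an input $x$, let
$$
\Gamma_\theta(x)=\max_{0\le k\le l\le L}\Big\|\frac{\partial h_l}{\partial h_k}\Big\|_{\rm op}
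$$
be the largest interlayer Jacobian along the forward pass. Given data $(X_i,Y_i)_{i\le n}$, we consider the problem
$$
\text{minimize}\quad\frac1n\sum_{i=1}^n\big(Y_i-f_\theta(X_i)\big)^2+\lambda|\theta|^2\quad\text{over }\theta\in\Theta(L,m)\text{ with }\max_{i\le n}\Gamma_\theta(X_i)\le K. \tag{2}
$$
Let $\hat\theta$ be any measurable feasible point whose objective is within $\delta\in[0,1]$ of the minimum. We call $\hat f_n=T_Ff_{\hat\theta}$ the *weight decay estimator*.

We will take $K=\exp(\log^2n)$. For $n=10^4$ this is about $10^{37}$, close to the overflow level of single precision arithmetic. The constraint therefore only excludes exploding gradients, and it can be checked on the training data.

The connection with sparse regularization is the inequality
$$
\|\theta\|_{{\rm clip},\tau}:=\sum_{l,j}\Big(\frac{|u_{lj}|^2}{\tau}\wedge1\Big)\le\frac{|\theta|^2}{\tau}. \tag{3}
$$
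Its left-hand side is the clipped $L_1$ norm of the neuron costs. Ohn and Kim (2022) take a threshold of order $\exp(-C\log^2n)$, for which (3) is useless. Our $\tau$ is a constant depending only on $\rho$, and it appears only in the proofs.

## 3 Main results

### 3.1 Nonparametric regression

The data are independent copies of $(X,Y)$, where
$$
Y=f^\star(X)+\varepsilon,\qquad X\sim\mathsf P_X,\qquad\|f^\star\|_\infty\le F. \tag{4}
$$
Here $\mathsf P_X$ is any distribution on $[0,1]^d$, and $\varepsilon$ is independent of $X$ with $\mathsf Ee^{t\varepsilon}\le e^{t^2\sigma^2/2}$ for all $t\in\mathbb R$.

**Theorem 2.** There is a constant $C_0$, depending only on $d,D,\rho,\sigma,F$, with the following property. Let $K\ge n\ge16$ and $\lambda\ge C_0\log^{D+2}(K)/n$. Then for all $L$ and $m$,
$$
\mathsf E\|\hat f_n-f^\star\|_2^2\le16\inf_{\theta\in\Theta(L,m):\ \|\Gamma_\theta\|_\infty\le K}\Big\{\|f_\theta-f^\star\|_2^2+\lambda|\theta|^2\Big\}+16\delta+17\lambda .
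$$

To turn this into rates, we describe the functions that have networks of small cost.

**Definition 3.** Let $\mathbf d=(d_1,\dots,d_{q+1})$ with $d_1=d$ and $d_{q+1}=1$. The class $\mathcal S(\mathbf d,k,N,B)$ of *spline circuits* consists of the functions $G_q\circ\dots\circ G_1$ in which every coordinate of $G_j:\mathbb R^{d_j}\to\mathbb R^{d_{j+1}}$ is a sum of at most $N$ terms
$$
a\prod_{i=1}^k(w_i\cdot x+b_i)_+,
$$
where $a$, the $b_i$ and the entries of the $w_i$ are at most $B$ in absolute value. We put $D(\mathbf d)=\max_j(d_j+d_{j+1})+2$.

**Theorem 4.** Let $\mathcal F^\star$ be a class of functions bounded by $F$. Assume that there are $\mathbf d$, $k$, $\kappa>0$ and $C_1$ such that
$$
\sup_{f\in\mathcal F^\star}\ \inf_{g\in\mathcal S(\mathbf d,\,k,\,C_1\gamma^{-\kappa},\,C_1\gamma^{-C_1})}\|g-f\|_2\le C_1\gamma\qquad\text{for all }\gamma\in(0,1/2). \tag{5}
$$
Let $D\ge D(\mathbf d)$, and let
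$$
L\ge n,\qquad m\ge\log^{2D+4}n,\qquad K=\exp(\log^2n),\qquad\lambda=\frac{\log^{2D+5}n}{n},\qquad\delta\le\lambda. \tag{6}
$$
Then, uniformly in $L$ and $m$,
$$
\sup_{f^\star\in\mathcal F^\star}\mathsf E\|\hat f_n-f^\star\|_2^2\lesssim\Big(\frac{\log^{4D+13}n}{n}\Big)^{\frac2{2+\kappa}} .
$$

The choices in (6) do not involve $\kappa$, $k$, $C_1$ or $\sigma$, and they put no upper bound on $L$ or $m$. The same estimator therefore covers all of the following examples once $D$ is large enough. Condition (5) is verified for them in Appendix B.3. The minimax statements refer to Gaussian errors and a design density bounded above and below.

**Composition structured functions.** Let $f^\star=g_q\circ\dots\circ g_1$, where $g_j:[0,1]^{d_j}\to[0,1]^{d_{j+1}}$ for $j<q$ and $g_q$ is real valued. Each coordinate of $g_j$ depends on at most $t_j$ variables and lies in a fixed Hölder ball of smoothness $\alpha_j>0$. Put $\alpha_j^*=\alpha_j\prod_{i>j}(\alpha_i\wedge1)$. Then (5) holds for every $\mathsf P_X$ with $\kappa=\max_jt_j/\alpha_j^*$. Up to a logarithmic factor, the rate is
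$$
\max_j\,n^{-\frac{2\alpha_j^*}{2\alpha_j^*+t_j}} .
$$
This is minimax when $t_j\le\min_{i\le j}d_i$ and the radius is large enough (Schmidt-Hieber, 2020, Theorem 3). The case $q=1$ gives Hölder classes of every smoothness.

**Besov functions.** Let $f^\star$ lie in a ball of $B^\alpha_{p,q}([0,1]^d)$. Assume either that $\alpha>d/p$, or that $\alpha>d(1/p-1/2)_+$ and $\mathsf P_X$ has a bounded density. Then (5) holds with $\kappa=d/\alpha$, which gives the minimax rate $n^{-2\alpha/(2\alpha+d)}$ up to a logarithmic factor. This includes the spatially inhomogeneous range $p<2$, where linear estimators are suboptimal (Donoho and Johnstone, 1998).

**Piecewise smooth functions.** Let $d\ge2$ and
$$
f^\star(x)=\sum_{i=1}^Mg_i(x)\prod_{j=1}^J\mathbf 1\big(x_{a_{ij}}\ge h_{ij}(x_{-a_{ij}})\big),
$$
where the $g_i$ and the $h_{ij}$ lie in Hölder balls of smoothness $\alpha$ and $\beta$. If $\mathsf P_X$ has a bounded density, then (5) holds with $\kappa=(d/\alpha)\vee(2(d-1)/\beta)$. Up to a logarithmic factor, this gives the minimax rate $n^{-2\alpha/(2\alpha+d)}\vee n^{-\beta/(\beta+d-1)}$ of Imaizumi and Fukumizu (2019).

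**Summary of the network architecture.** The target class enters the architecture only through a lower bound on $D$, and this bound does not depend on smoothness.

| True regression function | $\kappa$ | Sufficient $D$ |
|---|---|---|
| Hölder or Besov | $d/\alpha$ | $d+3$ |
| Composition structured | $\max_jt_j/\alpha_j^*$ | $2\max_jd_j+2$ |
| Piecewise smooth | $(d/\alpha)\vee(2(d-1)/\beta)$ | $d+M(J+1)+2$ |

### 3.2 Learning without the Jacobian constraint

For $\xi=(\xi_0,\dots,\xi_{L+1})$, let $f_\theta^\xi$ be the network (1) with $\xi_l$ added to the output of $\Phi_l$ for every $l$, and let $\|\xi\|=\sum_l|\xi_l|$. Let $\mathsf E_\xi$ denote expectation when all coordinates of $\xi$ are independent and uniform on $[-s,s]$, where $s=1/(KD(L+2))$. Then $\|\xi\|\le1/K$.

Let $\tilde\theta$ be a measurable minimizer, up to $\delta\in[0,1]$, of
$$
\frac1n\sum_{i=1}^n\mathsf E_\xi\big(Y_i-f_\theta^\xi(X_i)\big)^2+\lambda|\theta|^2
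$$
over the whole of $\Theta(L,m)$, and put $\tilde f_n=\mathsf E_\xi T_Ff^\xi_{\tilde\theta}$.

**Theorem 5.** Under the conditions of Theorem 2, for every $L\le K$ and every $m$,
$$
\mathsf E\|\tilde f_n-f^\star\|_2^2\le4\inf_{\theta\in\Theta(L,m)}\Big\{\mathsf E_\xi\|f^\xi_\theta-f^\star\|_2^2+\lambda|\theta|^2\Big\}+4\delta+5\lambda .
$$
Moreover, Theorem 4 holds for $\tilde f_n$ when $n\le L\le K$.

Some safeguard of this kind is necessary. Without one, a network can store the labels in extremely small weights and amplify them cheaply.

**Proposition 6.** Let $\rho=\tanh$, $d=2$, $D\ge3$, $f^\star=0$, $F=1$, and let $\varepsilon$ be uniform on $\{-1,1\}$. Let $n$ run through the perfect squares, and let $L,m>n$. There are design distributions, depending on $n$, such that for $0<\lambda\le n^{-1/2}\log^{-2}n$ the exact minimizer of (2) with $K=\infty$ satisfies
$$
\liminf_{n\to\infty}\mathsf E\|\hat f_n-f^\star\|_2^2\ge e^{-1}.
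$$

## 4 Conclusion

In a residual network with an analytic activation, weight decay acts as a clipped sparsity penalty, provided that Jacobians are capped or a tiny noise is added. It then gives the adaptive minimax exponents previously associated with explicit sparsity, in networks that may be arbitrarily overparameterized.

The results have three limitations. The stream dimension is fixed, and the power of the logarithm grows linearly with it. The entropy bound uses analyticity and does not apply to ReLU. Finally, the theorems concern approximate global minimizers, and we do not show that gradient descent finds one.

## Appendix A Proofs

By Definition 1, there is $A\ge1$ with $|\rho'|\le A$ on the strip, so that $|\rho(z)|\le A|z|$ there. Fix
$$
\tau=\frac{r_0^2}{4}\wedge\frac1{32A}.
$$
We call a neuron *light* if $|u|^2\le\tau$, and *heavy* otherwise.

### A.1 Covering numbers of the residual network classes

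For $p\in\mathbb R^D$, let $\mathbb B_p$ and $\mathbb B_p^+$ be the open balls in $\mathbb C^D$ with center $p$ and radii $\langle p\rangle/8$ and $\langle p\rangle/4$. Let $\Omega$ and $\Omega^+$ be their respective unions over $p$. For $h\in\mathbb B_p^+$ we have $|1+\sum_ih_i^2-\langle p\rangle^2|\le\frac9{16}\langle p\rangle^2$ and $|h|\le\frac54\langle p\rangle$. Hence $\nu(h)=h(1+\sum_ih_i^2)^{-1/2}$ is holomorphic on $\Omega^+$, with $|\nu|\le5/\sqrt7<2$.

A light neuron has $2|w|\le r_0$, so $\varphi_u$ is holomorphic on $\Omega^+$, and there
$$
|\varphi_u(h)|\le A|v|(2|w|+|b|)\le2A|u|^2. \tag{7}
$$
For real $h$, the bound (7) holds for every neuron.

Let $\mathcal A$ be the class of maps $\mathbb R^D\to\mathbb R^D$ that have a holomorphic extension to $\Omega$ bounded by one.

**Lemma 7.** For $M\ge1$ and $\eta\in(0,1)$, the class $\mathcal A$ has an $\eta$-cover in the supremum norm on $\{h\in\mathbb R^D:|h|\le M\}$ of log-cardinality at most $C\log(2M)\log^{D+1}(2/\eta)$.

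*Proof.* Put $r_p=\langle p\rangle/(9\sqrt D)$. The unit ball and each dyadic shell can be covered by $C$ cubes $p+[-r_p/2,r_p/2]^D$. So $C\log(2M)$ such cubes cover the ball of radius $M$.

The closed polydisc of radius $r_p$ about $p$ lies in $\mathbb B_p$. By Cauchy's estimate, the Taylor coefficients of $G\in\mathcal A$ in the variable $(h-p)/r_p$ are bounded by one. On the cube, the monomials having some exponent at least $j$ contribute at most $D2^{D-j}$. Take $j\asymp\log(2/\eta)$ and round the remaining $Dj^D$ real coefficients to a grid of mesh $c\eta$. This gives log-cardinality at most $C\log^{D+1}(2/\eta)$ for each cube. ∎

For $R\ge1$, let $\mathcal C_R$ be the set of *chains* $\Psi=(\Psi_0,\dots,\Psi_{S+1})$ with $S\le2R/\tau+1$ of the following form. The maps $\Psi_0:\mathbb R^d\to\mathbb R^D$ and $\Psi_{S+1}:\mathbb R^D\to\mathbb R$ are affine of cost at most $R$. For $1\le t\le S$,
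$$
\Psi_t=\mathrm{id}+G_t+\sum_{u\in U_t}\varphi_u,\qquad G_t\in2AR\,\mathcal A,
$$
where the lists $U_t$ together contain at most $R/\tau$ neurons, each of cost at most $R$.

Write $\Psi[x,\zeta]$ for the output of the chain on input $x$ when $\zeta_t$ is added after each $\Psi_t$, and put $\|\zeta\|=\sum_t|\zeta_t|$. By (7), if $x\in[0,1]^d$ and $\|\zeta\|\le1$, then all intermediate states have norm at most $M_R:=CR^2$, and $|\Psi[x,\zeta]|\le CR^{5/2}$.

The next lemma removes the depth and the width from the problem.

**Lemma 8.** Let $|\theta|^2\le R$. There are indices $0=l_0<l_1<\dots<l_S=L<l_{S+1}=L+1$, depending only on $\theta$, such that for every $\xi$ with $\|\xi\|\le1/16$,
$$
f_\theta^\xi(x)=\Psi^{\theta,\xi}\big[x,(\xi_{l_t})_{t=0}^{S+1}\big].
$$
Here $\Psi^{\theta,\xi}\in\mathcal C_R$ depends only on $\theta$ and the remaining components of $\xi$.

*Proof.* Divide the blocks into consecutive stages from left to right. If the first unassigned block has cost greater than $\tau$, it forms a stage by itself. Otherwise, the stage is the longest run of blocks starting there with total cost at most $\tau$. Let $l_t$ be the last block of stage $t$.

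Two consecutive stages have total cost greater than $\tau$, so they contribute at least one to the clipped norm in (3). Every heavy neuron also contributes one. Thus $S\le2\|\theta\|_{{\rm clip},\tau}+1\le2R/\tau+1$, and there are at most $R/\tau$ heavy neurons.

In a stage of the first kind, let $U_t$ list the heavy neurons and let $G_t$ be the sum of $\varphi_u$ over the light ones. Then $G_t\in2AR\,\mathcal A$ by (7).

In a stage of the second kind, all neurons are light. Let $\Psi_t$ be the composition of its blocks, including the shifts $\xi_l$ between them. Start from a complex point of $\mathbb B_p$. As long as the trajectory stays in $\mathbb B_p^+$, its total displacement is at most $2A\tau+1/16\le1/8$ by (7). By induction over the blocks, it therefore never leaves $\mathbb B_p^+$. Hence $\Psi_t-\mathrm{id}\in\mathcal A\subset2AR\,\mathcal A$. ∎

For chains of equal length, let $\operatorname{dist}(\Psi,\Psi')=\sum_t\sup|\Psi_t-\Psi'_t|$. The supremum is over $[0,1]^d$ for $t=0$, and over the real ball of radius $M_R$ otherwise. If $\operatorname{dist}(\Psi,\Psi')\le\eta$ and $\|\zeta\|\le1$, then for each $x$,
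$$
\Psi[x,\zeta]=\Psi'[x,\zeta']\quad\text{for some $\zeta'$ with }\|\zeta'-\zeta\|\le\eta. \tag{8}
$$
Indeed, take $\zeta'_t-\zeta_t$ to be the value of $\Psi_t-\Psi'_t$ along the trajectory of $\Psi$.

**Proposition 9.** For $\eta\in(0,1)$, there is an $\eta$-net $\mathcal N_R\subset\mathcal C_R$ for $\operatorname{dist}$ with
$$
\log|\mathcal N_R|\le CR\log^{D+2}(2R/\eta).
$$

*Proof.* There are at most $2^{CR}$ choices of $S$ and of the lengths of the lists $U_t$. Given these, a chain has at most $CR$ components: the two affine maps, the maps $G_t$ and the neurons. Cover each component to accuracy $\eta/(CR)$.

By Lemma 7, each $G_t$ contributes at most $C\log^{D+2}(2R/\eta)$ to the log-cardinality. The map $u\mapsto\varphi_u(h)$ is $C\sqrt R$-Lipschitz on $\{|u|^2\le R\}$, uniformly in real $h$. So each neuron contributes at most $C\log(2R/\eta)$, and so does each affine map. This gives an $\eta/2$-cover. Choose one element of $\mathcal C_R$ from each of its nonempty cells. ∎

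The Jacobians enter only through the following lemma.

**Lemma 10.** Let $h_l=P_l(h_{l-1})$ for $1\le l\le L$. Let $Q$ be a convex set containing the unit ball about each $h_l$, and suppose that the $\nabla P_l$ are Lipschitz on $Q$ with constants $\beta_l$, where $\sum_l\beta_l\le\beta$ and $\beta\ge1$. Suppose that $J_{k,l}:=\partial h_l/\partial h_k$ satisfies $\|J_{k,l}\|_{\rm op}\le K$ for all $k\le l$. If $\tilde h_0=h_0+\xi_0$, $\tilde h_l=P_l(\tilde h_{l-1})+\xi_l$ and $\sum_l|\xi_l|\le\eta\le1/(4\beta K^2)$, then $|\tilde h_l-h_l|\le2K\eta$ for all $l$.

*Proof.* Suppose that the bound holds for all indices below $l$. Since $2K\eta\le1$, Taylor's formula gives
$$
\tilde h_l-h_l=\sum_{k=0}^lJ_{k,l}(\xi_k+e_k),\qquad e_0=0,\quad|e_k|\le\beta_k|\tilde h_{k-1}-h_{k-1}|^2 .
$$
Hence $|\tilde h_l-h_l|\le K(\eta+4\beta K^2\eta^2)\le2K\eta$. ∎

If $|\theta|^2\le R$, the second derivative of $\varphi_u$ on $\mathbb R^D$ is bounded by $C|v|(|w|+|w|^2)\le C\sqrt R\,|u|^2$. Lemma 10 thus applies with $\beta=CR^{3/2}$. It shows that, for a constant $c_1>0$,
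$$
\Gamma_\theta(x)\le K,\quad\|\xi\|\le c_1K^{-2}R^{-3/2}\quad\Longrightarrow\quad|f_\theta^\xi(x)-f_\theta(x)|\le3K\sqrt R\,\|\xi\|. \tag{9}
$$

### A.2 Proofs of Theorem 2 and of the oracle inequality in Theorem 5

**Lemma 11.** Consider finitely many deterministic triples $(\Delta,U,H)$, where $\Delta$ and $U$ are bounded measurable functions of $x$, $0\le U\le4F^2$, and the numbers $H$ satisfy $\sum e^{-H}\le1$. There is a random variable $Z\ge0$ with $\mathsf EZ\le2$ such that, for all triples,
$$
\mathsf P_n(\varepsilon\Delta)\le\tfrac14\mathsf P_n\Delta^2+\frac{2\sigma^2(H+Z)}n,\qquad\mathsf P_XU\le2\mathsf P_nU+\frac{8F^2(H+Z)}n .
$$

*Proof.* Both
$$
\exp\Big\{\frac n{2\sigma^2}\big(\mathsf P_n(\varepsilon\Delta)-\tfrac14\mathsf P_n\Delta^2\big)\Big\}\quad\text{and}\quad\exp\Big\{\frac n{8F^2}\big(\mathsf P_XU-2\mathsf P_nU\big)\Big\}
$$
have expectation at most one. For the first, condition on the inputs and use sub-Gaussianity. For the second, use $e^{-t}\le1-t/2$ on $[0,1]$. Let $W$ be the sum of all these variables with weights $e^{-H}$, and take $Z=\log(1+W)$. ∎

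The two proofs share the following setting. Put $\Lambda=\log^{D+2}K$ and $\mathcal E=\{\mathsf P_n\varepsilon^2\le n\}$. Then
$$
\mathsf P(\mathcal E^c)\le\sigma^2/n,\qquad\mathsf E\big[\mathsf P_n\varepsilon^2\,\mathbf 1_{\mathcal E^c}\big]\le\mathsf E\varepsilon^4/n\le C/n. \tag{10}
$$
We may assume $\lambda\ge1/n$. Comparison with $\theta=0$ shows that on $\mathcal E$, both $|\hat\theta|^2$ and $|\tilde\theta|^2$ are less than $\bar R:=\lfloor n(2F^2+2n+2)\rfloor+1$.

We apply Lemma 11 to triples indexed by $R\in\{1,\dots,\bar R\}$ and $\Psi\in\mathcal N_R$, with $H=H_R:=R+\log|\mathcal N_R|$. In both proofs the accuracy of the nets satisfies $\log(1/\eta)\le C\log K$. Proposition 9 then gives $1\le H_R\le CR\Lambda$.

*Proof of Theorem 2.* Let $\eta=cK^{-2}\bar R^{-3/2}n^{-2}$ with $c$ small. For $\Psi\in\mathcal N_R$, define
$$
\Delta(x)=\Psi[x,0]-f^\star(x),\qquad U(x)=\sup_{\|\zeta\|\le\eta}\big(T_F\Psi[x,\zeta]-f^\star(x)\big)^2 .
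$$
Work on $\mathcal E$. Let $R=\lfloor|\hat\theta|^2\rfloor+1$, and choose $\Psi\in\mathcal N_R$ within $\eta$ of $\Psi^{\hat\theta,0}$.

We use (8) in both directions. First, at every $x$, the value $f_{\hat\theta}(x)$ equals $\Psi[x,\zeta]$ for some $\zeta$ with $\|\zeta\|\le\eta$. Hence $\|\hat f_n-f^\star\|_2^2\le\mathsf P_XU$. Second, if $\|\zeta\|\le\eta$, then $\Psi[X_i,\zeta]=f^\xi_{\hat\theta}(X_i)$ for some $\xi$ with $\|\xi\|\le2\eta$. By (9) and the constraint in (2), this value is within $n^{-2}$ of $f_{\hat\theta}(X_i)$.

Put $V=\mathsf P_n(f_{\hat\theta}-f^\star)^2$. It follows that $\mathsf P_nU\le2V+2n^{-4}$ and $\mathsf P_n\Delta^2\le\frac32V+3n^{-4}$. Since $\mathsf P_n|\varepsilon|\le\sqrt n$, Lemma 11 gives
$$
\|\hat f_n-f^\star\|_2^2\le4V+\frac{C(H_R+Z)}n,\qquad2\mathsf P_n\big(\varepsilon(f_{\hat\theta}-f^\star)\big)\le\tfrac34V+\frac{C(H_R+Z)}n .
$$
Let $\mathcal L(\theta)=\mathsf P_n(Y-f_\theta)^2-\mathsf P_n\varepsilon^2$, so that $\mathcal L(\hat\theta)=V-2\mathsf P_n(\varepsilon(f_{\hat\theta}-f^\star))$. Combining the two bounds, we obtain for $C_0$ large enough
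$$
\|\hat f_n-f^\star\|_2^2\le16\mathcal L(\hat\theta)+\frac{C\big((1+|\hat\theta|^2)\Lambda+Z\big)}n\le16\big\{\mathcal L(\hat\theta)+\lambda|\hat\theta|^2+\lambda\big\}+\frac{CZ}n .
$$

Any fixed $\theta$ with $\|\Gamma_\theta\|_\infty\le K$ is feasible, so $\mathcal L(\hat\theta)+\lambda|\hat\theta|^2\le\mathcal L(\theta)+\lambda|\theta|^2+\delta$. We have $\mathsf E\mathcal L(\theta)=\|f_\theta-f^\star\|_2^2$ and $\mathcal L(\theta)\ge-\mathsf P_n\varepsilon^2$. Thus (10) gives $\mathsf E[\mathcal L(\theta)\mathbf 1_{\mathcal E}]\le\|f_\theta-f^\star\|_2^2+C/n$. On $\mathcal E^c$ the loss is at most $4F^2$. Taking expectations and absorbing the terms $C/n$ into $\lambda$ completes the proof. ∎

*Proof of the oracle inequality in Theorem 5.* Let $\eta=cs\bar R^{-5}n^{-2}$. Since $L\le K$, we have $\log(1/\eta)\le C\log K$. For $\Psi\in\mathcal C_R$, let $\zeta$ have independent coordinates uniform on $[-s,s]$, and define
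$$
\Delta_\Psi=\mathsf E_\zeta\Psi[\cdot,\zeta]-f^\star,\qquad V_\Psi=\mathsf E_\zeta\big(\Psi[\cdot,\zeta]-f^\star\big)^2,\qquad U_\Psi=\mathsf E_\zeta\big(T_F\Psi[\cdot,\zeta]-f^\star\big)^2 .
$$
We need only chains with $S\le L$, for which $\|\zeta\|\le1$. Since $\Delta_\Psi^2\le V_\Psi$ and $U_\Psi\le V_\Psi$, Lemma 11 gives, for such $\Psi\in\mathcal N_R$,
$$
\mathsf P_XU_\Psi\le4\mathsf P_n(V_\Psi-2\varepsilon\Delta_\Psi)+\frac{C(H_R+Z)}n . \tag{11}
$$

The uniform law on $[-s,s]^D$ and its translate by $y$ are within total variation distance $D|y|/s$. Coupling the stages one at a time shows that, for every input, the outputs of two chains at distance at most $\eta$ have laws within $D\eta/s$. These outputs are bounded by $CR^{5/2}$. Hence the three functions above differ between the two chains by at most $CR^5\eta/s\le n^{-2}$. On $\mathcal E$, inequality (11) therefore holds, with a larger $C$, for all $\Psi\in\mathcal C_R$ with $S\le L$.

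Apply it to $\Psi^{\tilde\theta,\xi}$ with $R=\lfloor|\tilde\theta|^2\rfloor+1$, and average over the components of $\xi$ on which this chain depends. They are independent of $(\xi_{l_t})_t$. Lemma 8 and Jensen's inequality give
$$
\|\tilde f_n-f^\star\|_2^2\le4\Big\{\mathsf P_n\mathsf E_\xi(Y-f^\xi_{\tilde\theta})^2-\mathsf P_n\varepsilon^2+\lambda|\tilde\theta|^2+\lambda\Big\}+\frac{CZ}n
$$
on $\mathcal E$. The last paragraph of the previous proof now applies, with an arbitrary fixed $\theta$. ∎

### A.3 Proofs of Theorem 4 and of the rates in Theorem 5

The loss is at most $4F^2$, so we may assume that $n$ is large. Then (6) satisfies the conditions of Theorem 2. Put $\gamma=(n^{-1}\log^{4D+13}n)^{1/(2+\kappa)}$. By (5), there is a spline circuit $g$ with $\|T_Fg-f^\star\|_2\le\|g-f^\star\|_2\le2C_1\gamma$.

Apply Theorem 13 below with $N\asymp\gamma^{-\kappa}$ and $B=n^C$. It gives a parameter $\theta$ with
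$$
\|f_\theta-f^\star\|_2\lesssim\gamma,\qquad|\theta|^2\lesssim\gamma^{-\kappa}\log^{2D+8}n,\qquad\|\Gamma_\theta\|_\infty\le n^C\le K .
$$
The required depth is $C\gamma^{-\kappa}\log n\le n$, and the required width is $C\log^{2D+3}n\le m$. Since $\lambda|\theta|^2\lesssim\gamma^2$ and $\lambda\le\gamma^2$, Theorem 4 follows from Theorem 2.

For $\tilde f_n$, apply (9) with $n^C$ in place of $K$. As $\|\xi\|\le\exp(-\log^2n)$, it gives $\|f^\xi_\theta-f_\theta\|_\infty\le1/n$. The oracle inequality of Theorem 5 then yields the same rate. ∎

### A.4 Proof of Proposition 6

Let $n=k^2$ and $\mathcal Z=\{0,\frac1{2k},\dots,\frac{k-1}{2k}\}^2$. Let $\mathsf P_X$ be uniform on the $n$ points $x=z/\sqrt{1-|z|^2}$ with $z\in\mathcal Z$, which lie in $[0,1]^2$. We show that any labels in $[-1,1]$ on these points can be interpolated at cost $Ck\log k$.

Let $\mu\in\mathbb R^{\mathcal Z}$ satisfy $\sum_z|\mu_z|=1$, and put $G(w,b)=\sum_z\mu_z\tanh(w\cdot z+b)$. We claim that
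$$
\sup_{[-1/n,1/n]^3}|G|\ge\eta:=k^{-C_2k} \tag{12}
$$
for a constant $C_2$ and all large $k$.

The Lagrange polynomials of the grid have degree less than $k$ in each variable, and the absolute values of the coefficients of each sum to at most $(3k)^{2k}$. Some $|\mu_z|$ is at least $k^{-2}$. Hence $|\sum_z\mu_zz_1^{a_1}z_2^{a_2}|\ge k^{-Ck}$ for some $a_1,a_2<k$. The Taylor coefficient of tanh of order $2k-1$ has modulus $2(4^k-1)\pi^{-2k}\sum_{i\ge1}i^{-2k}\ge(2/\pi)^{2k}$. So the coefficient of $w_1^{a_1}w_2^{a_2}b^{2k-1-a_1-a_2}$ in $G(w/n,b/n)$ has modulus at least $k^{-C_3k}$, for an integer $C_3\ge1$.

The function $G$ is bounded by a constant on the polydisc of radius $1/2$. Thus $G(\cdot/n)$ is within $(C/n)^M$ of its Taylor polynomial of degree $M$ on $[-1,1]^3$. The coefficients of a polynomial of degree $M$ are at most $C^M$ times its supremum on this cube. For $M\ge2k$, it follows that
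$$
k^{-C_3k}\le C^M\Big(\sup_{[-1/n,1/n]^3}|G|+(C/n)^M\Big).
$$
Taking $M=(C_3+1)k$ proves (12).

By (12) and the separation theorem, the convex hull of the vectors $\pm(\tanh(w\cdot z+b))_{z\in\mathcal Z}$ with $(w,b)\in[-1/n,1/n]^3$ contains $[-\eta,\eta]^{\mathcal Z}$. Take $h_0=(x,0)$, so that $\nu(h_0)=(z,0)$. By Carathéodory's theorem, one block with $n+1$ neurons and cost at most $2$ can write any prescribed values in $[-\eta,\eta]$ into the third coordinate $y$.

Follow this block with $Ck\log k$ blocks $y\mapsto y+\tanh(y/\langle h\rangle)$, each of cost $2$. For fixed $x$, this map is odd and continuous. Its value is at least $y$ for $y\ge0$, and at least $5y/4$ for $y\in[0,1]$. The image of $[-\eta,\eta]$ under these blocks therefore contains $[-1,1]$. Reading out $y$ gives the interpolant.

Let $\bar Y(x)$ be the mean response at each sampled point. Comparing $\hat\theta$ with an interpolant of $\bar Y$ gives $\mathsf P_n(f_{\hat\theta}-\bar Y)^2\le C\lambda k\log k\to0$. Let $I$ be the set of points sampled exactly once. On $I$ we have $|\bar Y|=1$, and $\mathsf P_n$ agrees with $\mathsf P_X$. Hence $\|\hat f_n\|_2\ge(|I|/n)^{1/2}-o(1)$, with a deterministic $o(1)$. Finally, $\mathsf E|I|/n=(1-1/n)^{n-1}\ge e^{-1}$. ∎

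## Appendix B Function approximation by a residual network of small norm

### B.1 Approximation of polynomial maps

Let $\mathcal P$ be the set of polynomial maps $\mathbb R^D\to\mathbb R^D$ of degree at most three with coefficients in $[-2,2]$, and let $Q=[-2,2]^D$. The proof of the next lemma discretizes the Fourier representation of Irie and Miyake (1988).

**Lemma 12.** Let $P\in\mathcal P$, $\eta\in(0,1/3)$ and $\ell=\log(1/\eta)$. There is a block $\Phi$ with at most $C\ell^{2D+3}$ neurons and cost at most $C\ell^{2D+7}$ such that $|\Phi-P|\le\eta$ and $\|\nabla\Phi-\nabla P\|_{\rm op}\le\eta$ on $Q$.

*Proof.* Fix a cutoff $\chi$ of Gevrey order two, with compact support in the open unit ball, that equals one near $\nu(Q)$. Put
$$
G(z)=\chi(z)\,(P-\mathrm{id})\big(z/\sqrt{1-|z|^2}\big),
$$
so that $P=\mathrm{id}+G\circ\nu$ near $Q$. The second factor is real analytic on the open unit ball. Hence the derivatives of $G$ of order $j$ are bounded by $C^{j+1}(j!)^2$, uniformly in $P$. Integration by parts shows that the Fourier series $G(z)=\sum_{\mathbf k\in\mathbb Z^D}a_{\mathbf k}e^{i\pi\mathbf k\cdot z}$ on $[-1,1]^D$ has $|a_{\mathbf k}|\le Ce^{-c|\mathbf k|^{1/2}}$. Truncating it to $|\mathbf k|\le C\ell^2$ causes an error of at most $\eta$ in $C^1$.

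Next we express the exponentials through $\rho$. Let
$$
\psi(t)=\rho(t+1)-2\rho(t)+\rho(t-1)=\int_{-1}^1(1-|y|)\rho''(t+y)\,dy .
$$
This function decays exponentially on the strip. By Cauchy's estimate, $\psi'$ decays exponentially on $\mathbb R$. By a contour shift, $\hat\psi(y)=\int\psi(t)e^{-iyt}dt$ satisfies $|\hat\psi(y)|\le Ce^{-r_0|y|}$. The transform of $\rho''$ is continuous and not identically zero, and that of $(1-|y|)_+$ has only isolated zeros. So we can fix $\omega>0$ with $\hat\psi(\omega)\ne0$.

For $a>0$, Poisson summation gives
$$
a\sum_{j\in\mathbb Z}e^{i\omega ja}\psi(t-ja)=\sum_{j\in\mathbb Z}\hat\psi(\omega+2\pi j/a)\,e^{i(\omega+2\pi j/a)t}.
$$
With $a=c/\ell$, the terms with $j\ne0$ on the right have total $C^1$ norm at most $\eta$. For $|t|\le C\ell^2$, the terms with $|ja|>C'\ell^2$ on the left also have total $C^1$ norm at most $\eta$, if $C'$ is large enough. On this range, $e^{i\omega t}$ is therefore within $C\eta$ in $C^1$ of a combination of $C\ell^3$ functions $\rho(t+b)$, with bounded coefficients and $|b|\le C\ell^2$.

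Substitute $t=\pi\mathbf k\cdot z/\omega$ into each term of the truncated series, take real parts, and put $z=\nu(h)$. Since $\sum_{\mathbf k}(1+|\mathbf k|)|a_{\mathbf k}|\le C$, the total $C^1$ error is at most $C\eta$. There are at most $C\ell^{2D+3}$ neurons, each of cost at most $C\ell^4$. Replacing $\eta$ by $\eta/C$ finishes the proof. ∎

### B.2 Approximation of spline circuits

We use the residual stream as a set of registers, as is usual for deep narrow networks (see Kidger and Lyons, 2020). The additional task is to keep the cost almost linear in $N$ and all Jacobians polynomially bounded.

**Theorem 13.** Let $D\ge D(\mathbf d)$, $N\ge1$, $B\ge N\vee2$ and $g\in\mathcal S(\mathbf d,k,N,B)$. If $L\ge CN\log B$ and $m\ge C\log^{2D+3}B$, there is $\theta\in\Theta(L,m)$ with
$$
\|f_\theta-T_Fg\|_\infty\le1/B,\qquad|\theta|^2\le CN\log^{2D+8}B,\qquad\|\Gamma_\theta\|_\infty\le B^C .
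$$
The constant $C$ depends only on $\mathbf d,k,D,\rho,F$.

*Proof.* **Step 1: normalization.** The map $T_F(y)=(y+F)_+-(y-F)_+-F$ can be appended as one more layer. So we may assume that $g=T_Fg$, after enlarging $N$ and $B$ by constant factors.

Let $M_1=1$ and $M_{j+1}=NB((d_j+1)BM_j)^k$. Increase $M_{q+1}$ to the next number of the form $(F+1)2^{J'}$ with $J'\in\mathbb N$. All $M_j$ are at most $B^C$. Put $\bar G_j(x)=G_j(M_jx)/M_{j+1}$, so that $g=M_{q+1}\bar G_q\circ\dots\circ\bar G_1$.

By positive homogeneity, each coordinate of $\bar G_j$ is a sum of at most $N$ terms $a\prod_{i\le k}(\ell_i(x))_+$. Here $|a|\le1/N$, and each $\ell_i$ is affine with coefficients whose absolute values sum to at most one. Thus $\bar G_j$ maps $[-1,1]^{d_j}$ into $[-1,1]^{d_{j+1}}$ and is $k$-Lipschitz there in the maximum norm.

**Step 2: the positive part.** Let $\mathrm{sg}_J$ be the $J$-fold iterate of the Newton–Schulz map $z\mapsto(3z-z^3)/2$. This map is odd and preserves $[0,1]$. On $(0,1)$, one iteration multiplies $z/(1-z)$ by $(3-z^2)/(2-z-z^2)\ge3/2$. Hence $z(1-\mathrm{sg}_J(z))\le(2/3)^J$ on $[0,1]$.

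It follows that $t(1+\mathrm{sg}_J(t))/2$ is bounded by one on $[-1,1]$ and differs from $t_+$ by at most $(2/3)^J$. Replace every positive part by this function. The modified layers still map cubes into cubes. The resulting function $\check g$ satisfies
$$
\|\check g-g\|_\infty\le M_{q+1}\,qk^q(2/3)^J\le1/(2B)
$$
for some $J\le C\log B$.

**Step 3: a program with steps in $\mathcal P$.** Start from the state $(x,0)\in\mathbb R^D$. For layer $j$, use $d_j$ coordinates for its input $x$, another $d_{j+1}$ for an accumulator $y$ that is initially zero, and two for scratch variables $p,z$. A term $a\prod_i(\ell_i(x))_+$ of output coordinate $r$ is handled by the following *round*.

1. Set $p\leftarrow1$.
2. For $i=1,\dots,k$: set $z\leftarrow\ell_i(x)$, apply $z\leftarrow(3z-z^3)/2$ a total of $J$ times, and set $p\leftarrow p\,\ell_i(x)(1+z)/2$.
3. Set $y_r\leftarrow y_r+ap$, and then $(p,z)\leftarrow(0,0)$.

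After all rounds of a layer, one linear step moves $y$ to the input position and clears the other coordinates. After the last layer, double the first coordinate $J'$ times. It then equals $\check g(x)/(F+1)$. Every step belongs to $\mathcal P$, every state lies in $[-1,1]^D$, and the number of steps is $L_0\le CN\log B$.

**Step 4: Jacobians of the program.** Any interval of steps splits into at most $C$ pieces of two types. A piece of the first type has at most $C\log B$ steps, so its Jacobian has norm at most $B^C$. A piece of the second type is a run of complete rounds within one layer. It acts as
$$
(x,y,p,z)\mapsto\big(x,\,y+\phi(x),\,0,\,0\big),
$$
and fixes the unused coordinates. Here $\phi$ is a sum of at most $CN$ terms, each with derivative at most $B^C$ on the cube. Hence all interlayer Jacobians $J_{i,l}$ of the program have norm at most some $K_0\le B^C$.

**Step 5: the network.** Replace each step by its block from Lemma 12 with $\eta=c/(BK_0^2L_0^2)$. Use the embedding $x\mapsto(x,0)$, and read out $F+1$ times the first coordinate. Fill the unused neurons and blocks with zeros. The bounds on the cost and the width follow from Lemma 12.

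While the trajectory of the network stays in $Q$, it is a trajectory of the program with a perturbation of size at most $\eta$ at each step. Apply Lemma 10, with $\beta=CL_0$, to successive initial segments. It shows that the two trajectories remain within $2K_0L_0\eta$ of each other, so that the network does stay in $Q$. For $c$ small, this gives $\|f_\theta-\check g\|_\infty\le1/(2B)$.

Let $E_t$ be the difference between the Jacobians of the $t$-th block and the $t$-th step along their respective trajectories. Then $\|E_t\|_{\rm op}\le CK_0L_0\eta$, so $K_0\sum_t\|E_t\|_{\rm op}\le1/2$. The interlayer Jacobians of the network satisfy the telescoping identity
$$
\tilde J_{i,l}=J_{i,l}+\sum_{t=i+1}^lJ_{t,l}\,E_t\,\tilde J_{i,t-1}.
$$
Thus $\Gamma_\theta(x)\le K_0+\Gamma_\theta(x)/2$, which gives $\Gamma_\theta(x)\le2K_0$. ∎

### B.3 Approximation of Besov, composition structured and piecewise smooth functions

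Let
$$
\mathcal B_\mu(y)=\frac1{\mu!}\sum_{i=0}^{\mu+1}(-1)^i\binom{\mu+1}i(y-i)_+^\mu
$$
be the cardinal B-spline of degree $\mu$. We use the following result of Dũng (2011), in the form used to prove Proposition 1 of Suzuki (2019).

**Lemma 14.** Let $0<p,q,r\le\infty$ and $\alpha>t(1/p-1/r)_+$, and let $\mu>\alpha+1$ be an integer. For $f$ in a fixed ball of $B^\alpha_{p,q}([0,1]^t)$ and all large $N$, there is a linear combination $f_N$ of at most $N$ functions $\prod_{i\le t}\mathcal B_\mu(2^jx_i-z_i)$ such that $\|f-f_N\|_{L_r([0,1]^t)}\le CN^{-\alpha/t}$. The scales $2^j$, the integer shifts $z_i$ and the coefficients are at most $N^C$ in absolute value.

Expanding the B-splines shows that $f_N$ is a one-layer spline circuit with $k=\mu t$ and at most $(\mu+2)^tN$ terms. Taking $r=\infty$ or $r=2$ proves (5) in the two Besov cases, with $D(\mathbf d)=d+3$.

A Hölder ball is bounded in $B^\alpha_{\infty,\infty}$. So an $\alpha$-Hölder function of $t$ variables can be approximated uniformly within $\gamma$ by $C\gamma^{-t/\alpha}$ terms with parameters at most $C\gamma^{-C}$. Products with fewer than $k$ factors are padded with factors $(0\cdot x+1)_+$.

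**Composition structured functions.** Approximate each coordinate of $g_j$ within $\gamma_j=\gamma^{\alpha_j/\alpha_j^*}$, using $C\gamma^{-t_j/\alpha_j^*}$ terms. After each layer but the last, apply $y\mapsto y_+-(y-1)_+$ to every coordinate. This returns the values to $[0,1]$ without increasing the error. The uniform error $e_j$ after layer $j$ satisfies $e_0=0$ and $e_j\le Ce_{j-1}^{\alpha_j\wedge1}+\gamma_j$. Therefore
$$
e_q\le C\sum_j\gamma_j^{\alpha_j^*/\alpha_j}\le C\gamma .
$$
This proves (5), with $D(\mathbf d)\le2\max_jd_j+2$ for the circuit just built.

**Piecewise smooth functions.** Let the first layer compute approximations $\tilde g_i$ of $g_i$ within $\gamma$, together with $y_{ij}=(x_{a_{ij}})_+-\tilde h_{ij}$, where $\tilde h_{ij}$ is within $\gamma^2$ of $h_{ij}$. Each coordinate needs at most $C(\gamma^{-d/\alpha}+\gamma^{-2(d-1)/\beta})$ terms. Let the second layer be
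$$
\sum_{i=1}^M\big((\tilde g_i)_+-(-\tilde g_i)_+\big)\prod_{j=1}^J\frac{(y_{ij})_+-(y_{ij}-\gamma^2)_+}{\gamma^2},
$$
which expands into $2^{J+1}M$ terms. Each fraction lies in $[0,1]$. It equals the corresponding indicator unless $|x_{a_{ij}}-h_{ij}|\le2\gamma^2$, and this set has Lebesgue measure at most $4\gamma^2$. Since the density is bounded, the $L_2(\mathsf P_X)$ error is at most $C\gamma$. This proves (5) with $D(\mathbf d)=d+M(J+1)+2$. ∎
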